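\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ta}{\tilde a}
\newcommand{\head}[1]{\vspace{1.5em}\noindent\textbf{#1}\par\nobreak}

\begin{document}

\title{Exact logarithmic onset of the Boson peak in two-dimensional scalar spring networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disordered solids have more low-frequency modes than Debye's law predicts
from their own sound speed $c$. Eigenvalue inequalities show which way
defects move the spectrum, but cannot separate this excess from a change
of $c$. We determine the leading excess exactly for two-dimensional
scalar networks of independent springs. These include the square lattice
with randomly added bonds, and with randomly removed bonds anywhere above
the percolation threshold. Smoothed over a frequency window of any fixed
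relative width, the vibrational density of states exceeds its Debye value
by the factor
$1+(\gamma/\pi)(\omega/c)^2\ln(1/\omega)+O(\omega^2\sqrt{\ln(1/\omega)})$.
The constant $\gamma$ is a static variance of stiffness and mass, and is
strictly positive whenever a spring is random. The excess therefore needs
no threshold density of defects, and adding bonds produces it as well as
removing them. The proof uses no expansion in the strength or
concentration of the disorder.
\end{abstract}

\maketitle

\section{Introduction}

The slowest vibrations of a solid are sound waves. Counting them in two
dimensions gives Debye's vibrational density of states (VDOS),
$\rho_D(\omega)=\omega/2\pi c^2$, where $c$ is the sound speed. In
amorphous solids the ratio $\rho/\rho_D$ rises above one and passes
through a maximum, the Boson peak (BP), which is also seen in the specific
heat \cite{Zeller}.

Several approximate theories account for this rise. Heterogeneous
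elasticity derives it from fluctuating moduli in the self-consistent Born
approximation \cite{SRS,Schirmacher2D}. For the equivalent diffusion
problem, mode-coupling theory expresses long-time tails through the
variances of a local diffusivity and a local free volume \cite{EMDB}, and
kinetic theory gives expansions in the defect concentration \cite{EV}.
Recent three-dimensional simulations link the softening of phonons, and
its share of the excess, to mesoscopic fluctuations of the shear modulus
\cite{LB}.

Rigorous work has reached the Debye term. Its exponent on a supercritical
percolation graph was found in Ref.~\cite{MS}, and its coefficient follows
from the local limit theorem \cite{BH}. The quantitative form of that
theorem \cite{DG} has a relative error corresponding to
$\omega^{1-\eta}$, $\eta>0$, which is much larger than the excess.
Homogenization theory also describes the averaged Green function at weak
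disorder \cite{Bourgain}, the spreading of low-frequency modes \cite{DuG},
and static fluctuations \cite{MoO,DGO}. We know of no theorem that gives
the size or the sign of the first correction to Debye's law in a
two-dimensional random network.

Jiang \cite{Jiang}, following a numerical study of coordination-number
disorder \cite{Jiang0}, recently approached the problem with Weyl's
inequalities. Removing bonds lowers the eigenvalues, adding bonds raises
them, and the rank of the change limits how far they move. From this it
was argued that a BP requires a minimum defect density, of order $0.1$,
and that pure addition gives none. The inequalities cannot settle these
questions. Weakening every spring by the same factor is a negative
semi-definite change of maximal rank, yet it only rescales the spectrum.
An excess has to be measured against the Debye level of the disordered
network itself.

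In this work we compute that excess. It has the form
$\omega^3\ln(1/\omega)$, as Born and mode-coupling approximations would
suggest. What is new is a proof at arbitrary disorder strength, an exact
formula for the coefficient, and its strict positivity. The method is to
use plane waves in the coordinates of the statically relaxed network.
These waves are accurate enough to count modes beyond Debye order.

\section{Theory and analysis}

Place unit masses on $\Z^2$. A bond is a pair $b=(x,x+v)$, where $v$ runs
over a finite set containing at most one of each pair $\pm v$. The spring
constants $a_b\ge0$ are bounded and independent. Their law is invariant
under translations and under rotation by $\pi/2$. We treat two classes,
with any fixed $\lambda>0$.
\begin{itemize}
\item[I.] Nearest-neighbor springs satisfy $a_b\ge\lambda$. Longer springs
may be absent.
\item[II.] There are only nearest-neighbor springs, with
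$a_b\in\{0\}\cup[\lambda,1]$ and $\mathbb P(a_b>0)>1/2$.
\end{itemize}
The random addition and random removal models of Ref.~\cite{Jiang} belong
to classes I and II, respectively. With $\nabla_bu=u(x+v)-u(x)$, the
dynamical matrix is $D=\nabla^*a\nabla$. Let $N(z)$ be the number per site
of its eigenvalues $\omega^2$ in $(0,z]$, in the thermodynamic limit.

The answer involves only static quantities. Let $\C$ be the infinite
cluster, $\mu$ its indicator, and $\theta=\E\mu$, where $\E$ is the
disorder average. In class I, $\mu=1$. Let $\ta$ equal $a$ on $\C$ and zero
elsewhere. The equilibrium displacements under the two unit strains form
the \emph{harmonic coordinates} $\chi(x)=x+\phi(x)\in\mathbb R^2$
\cite{Biskup}. They satisfy $D\chi=0$ on $\C$, and the non-affine part
$\phi$ grows sublinearly. Off $\C$ we give $\phi$ its value at the nearest
point of $\C$. The bond forces are $q=\ta\nabla\chi$. The energy density
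$M$, modulus $\sigma$ and sound speed $c$ are given by
\begin{equation}
M(x)=\tfrac12\sum_y\ta_{xy}\,[\chi(y)-\chi(x)]^{\otimes2},\qquad
\E M=\sigma I,\qquad c^2=\sigma/\theta .
\end{equation}

Let $\partial$ be the nearest-neighbor gradient. Routing each type of bond
along a fixed lattice path gives $\nabla=\Gamma\partial$, with $\Gamma$ a
finite convolution. The local stress $j=\Gamma^*q$ is a $2\times2$ matrix.
Its deviation from the macroscopic Hooke law,
\begin{equation}
\Xi_{i\alpha}=j_{i\alpha}-\sigma\,\partial_i\chi_\alpha ,
\end{equation}
is the homogenization commutator of Ref.~\cite{DGO}. Define
\begin{equation}
\gamma=\frac1{4\sigma^2}\sum_{i,\alpha}Q(\Xi_{i\alpha})+\frac{Q(\mu)}{\theta^2},
\qquad
Q(U)=\lim_{L\to\infty}\frac{\operatorname{Var}\sum_xg(x/L)U(x)}{\sum_xg(x/L)^2},
\label{gamma}
\end{equation}
where $g\neq0$ is smooth and compactly supported.

\medskip\noindent\textbf{Theorem.} \emph{In both classes the limits in
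Eq.~\eqref{gamma} exist and do not depend on $g$. For every
$F\in C^2[0,\infty)$ that vanishes on $[2,\infty)$, and $0<s\le1/2$,}
\begin{equation}
\int F(z/s)\,dN(z)=\frac{s}{4\pi c^2}\int_0^\infty\! F(u)\,du
+\frac{\gamma s^2\ln(1/s)}{8\pi^2c^4}\int_0^\infty\! uF(u)\,du
+O\Big(\|F\|_{C^2}\,s^2\sqrt{\ln(1/s)}\Big).
\label{main}
\end{equation}
\emph{Moreover, $\gamma>0$ unless all springs are deterministic. For the
square lattice with unit springs,}
\begin{equation}
\gamma\ge\frac{1-p}{p}\quad\text{(removal)},\qquad
\gamma\ge\frac{p(1-p)}{4(1+2p)^2}\quad\text{(addition)},
\label{lower}
\end{equation}
\emph{when each bond is kept with probability $p>1/2$, or each diagonal is
added with probability $p$, respectively.}
\medskip

Since $F$ may be concentrated in any fixed interval, Eq.~\eqref{main} says
that, after smoothing,
\begin{equation}
\frac{\rho(\omega)}{\rho_D(\omega)}
=1+\frac{\gamma}{\pi}\,\frac{\omega^2}{c^2}\ln\frac1\omega
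+O\Big(\omega^2\sqrt{\ln(1/\omega)}\Big).
\label{law}
\end{equation}

The mechanism is the following. Because $D\chi=0$, the wave
$e^{ik\cdot\chi}$ feels no force of first order in $k$. At second order it
feels the random potential $k\cdot Mk$, whose fluctuations are white noise
at large scales. This potential couples the wave to shorter waves of wave
vector $\xi$. The coupling lowers its eigenvalue by an amount proportional
to $k^4\int d^2\xi/|\xi|^2$, with $|k|<|\xi|<1$. The shift is quadratic in
the potential, so it has the same sign for added and for removed bonds.

We now prove Eq.~\eqref{main} from three estimates. These estimates and the
assertions about $\gamma$ are proved in the Supplementary Information. It
suffices to consider small $s$. Finite clusters can be discarded. Indeed,
the nonzero eigenvalues of a cluster of $n$ nodes are at least
$\lambda/n^2$, and the size of a finite cluster has all moments.

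Put $s=\ep^2$ and $\ell=\ln(1/\ep)$, and fix a large constant
$\Lambda\ge2/c$. Let $A_R$ denote averaging over a square of radius $R$,
and let $\phi^R=\phi-A_R\phi$, which is a stationary field. Let $\hat\phi$
equal $\phi^{\ep^{-4}}$ where the modulus of this field is at most
$\ep^{-1/10}$, and zero elsewhere. For $|k|\le\Lambda\ep$ our waves are
\begin{equation}
u_k(x)=\theta^{-1/2}\mu(x)\,e^{ik\cdot(x+\hat\phi(x))}.
\end{equation}
Define $D_k$ on stationary amplitudes $w$ by $D(u_kw)=u_kD_kw$. It is
self-adjoint for $\langle w,w'\rangle=\theta^{-1}\E[\mu w^*w']$. Set
$\lambda_k=\langle1,D_k1\rangle$ and $r_k=D_k1-\lambda_k$.

The first estimate describes a single wave. Uniformly in $k=|k|n$,
\begin{equation}
\begin{gathered}
\lambda_k=c^2|k|^2+O(\ep^4),\qquad \|(D_k+s)^{-1}r_k\|=O(\ep),\\
\Sigma_k:=\langle r_k,(D_k+s)^{-1}r_k\rangle
=\frac{\gamma_nc^2|k|^4\ell}{2\pi}+O(\ep^4\sqrt\ell),
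\end{gathered}
\label{one}
\end{equation}
where the angular average of $\gamma_n$ is $\gamma$.

The second says that the waves are nearly orthonormal. Let
$\tau(A)=\E A(0,0)$ be the trace per site and $\|A\|_\tau^2=\tau(A^*A)$.
Let $\Pi$ be the Fourier projection on $|k|\le\Lambda\ep$, and let
$J=J\Pi$ map $e^{ik\cdot x}$ to $u_k$. Then
\begin{equation}
\|J\|\le\theta^{-1/2}+1,\qquad G:=J^*J-\Pi,\qquad \|G\|_\tau=O(\ep^2).
\label{two}
\end{equation}

The third says that the waves miss almost no slow modes. Let
$X=s(D+s)^{-1}$ on $\C$, extended by zero. Then
\begin{equation}
X=JB+B'+B'',\qquad \|B\|=O(1),\quad \|B'\|\le C/\Lambda+o(1),\quad
\|B''\|_\tau=O(\ep^2),
\label{three}
\end{equation}
with $C$ independent of $\Lambda$.

To combine them, put $X_k=s(D_k+s)^{-1}$ and start from the identity
\begin{equation}
X_k1=\frac{s}{\lambda_k+s}\big[1-(D_k+s)^{-1}r_k\big].
\end{equation}
By Eq.~\eqref{one}, the spectral measure of $X_k$ in the state $1$ has
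variance $O(\ep^2)$. Its mean is
$h_k=s/(\lambda_k+s)+s\Sigma_k/(\lambda_k+s)^2$. Writing $h_k=s/(z_k+s)$,
we find the softened dispersion
\begin{equation}
z_k=c^2|k|^2\Big(1-\frac{\gamma_n|k|^2\ell}{2\pi}\Big)+O(\ep^4\sqrt\ell).
\label{disp}
\end{equation}
For $f\in C^2[0,1]$, let $f(h)$ be the Fourier multiplier equal to
$f(h_k)$ on the disc $|k|\le\Lambda\ep$ and zero outside. The disc has
area $O(\ep^2)$. Taylor's formula and the variance bound, integrated over
the disc, give
\begin{equation}
\tau(J^*f(X)J)=\tau f(h)+O(\ep^4),\qquad
\|f(X)J-Jf(h)\|_\tau=O(\ep^2),
\label{taylor}
\end{equation}
with constants proportional to $\|f\|_{C^2}$.

Next let $S=1-JJ^*$, and let $\Theta$ be the spectral projection on
$X\ge1/3$. Both $SJ=-JG$ and $SX(1-S)=S(XJ-Jh)J^*+SJhJ^*$ are $O(\ep^2)$
in the norm $\|\cdot\|_\tau$. Hence, by Eq.~\eqref{three},
\begin{equation}
\|S\Theta\|_\tau\le3\|SX\Theta\|_\tau\le3\|SXS\Theta\|_\tau+O(\ep^2)
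\le3\|S\|\,\|B'\|\,\|S\Theta\|_\tau+O(\ep^2).
\end{equation}
We choose $\Lambda$ so that $3\|S\|\|B'\|\le1/2$ for small $\ep$. Then
$\|S\Theta\|_\tau=O(\ep^2)$.

Finally take $f(t)=F(1/t-1)$, which vanishes for $t\le1/3$. Since
$1=S^2+J(\Pi-G)J^*$,
\begin{equation}
\tau f(X)=\tau(Sf(X)S)+\tau(J^*f(X)J)-\tau(J^*f(X)JG).
\end{equation}
The first term is bounded by $\|f\|_\infty\|S\Theta\|_\tau^2=O(\ep^4)$. By
Eqs.~\eqref{two} and \eqref{taylor}, the last trace is
$\tau(f(h)G)+O(\ep^4)$. Here $\tau(f(h)G)=0$, because $\E|u_k|^2=1$ for
every $k$. Therefore
\begin{equation}
\int F(z/s)\,dN(z)=\int_{|k|\le\Lambda\ep}F(z_k/s)\,\frac{d^2k}{(2\pi)^2}
+O(\|F\|_{C^2}s^2).
\end{equation}
Insert Eq.~\eqref{disp}, expand $F$ to first order, and substitute
$u=c^2|k|^2/s$. The correction to the Debye term is
$-(\gamma s^2\ell/8\pi^2c^4)\int u^2F'(u)\,du$. An integration by parts
gives Eq.~\eqref{main}.

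\section{Discussion and outlook}

The theorem has three consequences. The first is that the excess has no
threshold. For $F\ge0$ supported in a window around $u=1$, the smoothed
ratio $\rho/\rho_D$ tends to one at zero frequency, exceeds one at all
small frequencies, and vanishes above the spectrum. It thus has a maximum
above the Debye level at every nonzero defect density. The perfect square
lattice also rises, as $1+\omega^2/8$, but the term due to disorder
eventually exceeds any such quadratic term. The threshold estimated in
Ref.~\cite{Jiang} may describe when a peak becomes visible in a finite
sample. It is not a threshold for the anomalous excess.

The second is that added and removed bonds give the same anomaly. Addition
raises $c$ and depletes the low-frequency spectrum relative to the parent
crystal, as Weyl's inequality requires. Relative to the network's own
Debye level, Eq.~\eqref{lower} shows that it produces an excess.

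The third concerns observables that need no further smoothing.
Equation~\eqref{main} extends to functions $F$ that decay rapidly together
with two derivatives. To see this, split $F$ by a smooth dyadic partition
and apply the theorem at the scales $2^ls\le1/2$. The remaining pieces are
smaller than any power of $s$. Taking $F(u)=u/[4\sinh^2(\sqrt u/2)]$ gives
the specific heat per site, with $\hbar=k_B=1$,
\begin{equation}
\frac{C(T)}{T^2}=\frac{3\zeta(3)}{\pi c^2}
+\frac{60\,\zeta(5)\,\gamma}{\pi^2c^4}\,T^2\ln\frac1T
+O\Big(T^2\sqrt{\ln(1/T)}\Big).
\end{equation}
Taking $F(u)=e^{-u}$ gives the second term of the averaged return
probability of the random walk on the infinite cluster,
\begin{equation}
\E\big[\mu(0)\,e^{-tD}(0,0)\big]=\frac1{4\pi c^2t}
+\frac{\gamma\ln t}{8\pi^2c^4t^2}+O\Big(\frac{\sqrt{\ln t}}{t^2}\Big).
\end{equation}

The coefficient can be checked formally in the dilute limit. One missing
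bond in the perfect lattice $D_0$ changes the mode count by
$-\pi^{-1}\operatorname{Im}\ln[1-zg_0(z)]$, where
$g_0=(D_0-z-i0)^{-1}(0,0)\simeq[\ln(32/z)+i\pi]/4\pi$. This equals
$z/4\pi+z^2\ln(1/z)/16\pi^2+O(z^2)$. With $2(1-p)$ independent defects per
site it corresponds to $\gamma=2(1-p)$. Equation~\eqref{gamma} gives the
same value, because each such defect contributes $-2$ to one diagonal
entry of $\sum_x\Xi$.

The theorem determines the rising flank of the BP. It does not locate the
maximum, or decide whether the maximum is distinct from a broadened Van
Hove peak. It concerns the smoothed VDOS, and its error term is not
uniform near the percolation threshold. It also assumes independent
springs, so it does not cover the displaced-node networks of
Refs.~\cite{Jiang0,Jiang}, in which neighboring bonds are correlated.
Those networks and vector elasticity are the natural next cases.

\clearpage
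\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{\Large Supplementary Information}

\noindent\textbf{Abstract:} We show that the static fields behave as white
noise at large scales, prove that $\gamma$ is positive, and derive
Eqs.~\eqref{one}--\eqref{three}.

\head{Notation and published inputs}

The static part adapts the resampling method of Refs.~\cite{GO,DGO} and
the martingale decomposition of Ref.~\cite{BSW}. For nearest-neighbor
springs bounded away from zero, the white-noise behavior of $\Xi$ is due
to Ref.~\cite{DGO}. We derive what is needed for both of our classes.

We write $\|U\|_m=(\E|U|^m)^{1/m}$. At a length scale $L\ge1$, the relation
$U\prec t$, or $U=O_\prec(t)$, means $\|U\|_m\le C_{m,\eta}L^\eta t$ for
all $m<\infty$ and $\eta>0$. Put $\varpi(x)=(1+|x|/L)^{-3}$. A \emph{test
function} is a deterministic $g$ such that each $L^i\partial^ig$, $i\ge0$,
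is bounded and decays faster than any power of $|x|/L$, uniformly in $L$.
The mean of $g$ over the two ends of a bond is $\bar g$, so that
$\nabla(gu)=\bar g\nabla u+\bar u\nabla g$.

Let $a'$ be an independent copy of $a$. A superscript $e$ means that $a_e$
has been replaced by $a'_e$, and $\delta_eU=U^e-U$. We use the following
results.
\begin{itemize}
\item[(P1)] Let $\phi_t=-(D+t)^{-1}Dx$. As $t\downarrow0$,
$\ta^{1/2}\nabla\phi_t\to\ta^{1/2}\nabla\phi$ in mean square. Also
$\sigma>0$ \cite{Biskup}.
\item[(P2)] In class II, the following have uniformly bounded moments of
every order: the distance from a site to $\C$, the size of a finite
cluster, and the graph distance between $x,y\in\C$ divided by $1+|x-y|$
\cite{Grimmett,AP}.
\item[(P3)] In class II, the same holds for
$\mu(x)\mu(y)|\phi(x)-\phi(y)|/\ln^{1/2}(2+|x-y|)$ (Theorem 1 of
Ref.~\cite{Dario}). Up to a constant, $\chi$ is the only harmonic map on
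$\C$ with $\chi-x$ sublinear \cite{BDKY}.
\item[(P4)] For a function $U$ of independent variables and $m\ge2$,
$\|U-\E U\|_m\le C_m\|(\sum_e|\delta_eU|^2)^{1/2}\|_m$ \cite{BBLM}.
\item[(P5)] For such a function,
$\E[U^2\ln(U^2/\E U^2)]\le4\,\E\sum_e(\operatorname{osc}_eU)^2$, where
$\operatorname{osc}_e$ is the oscillation in $a_e$ (Lemmas 2 and 3 of
Ref.~\cite{MaO}).
\end{itemize}

The field $\ta^{1/2}\nabla\chi$ has all moments. In class II this follows
from (P3). In class I we follow the idea of Ref.~\cite{BMN}. The field
$\zeta=\nabla(x_i+\phi_{t,i})$ is bounded for $t>0$, and
$\|\zeta_b\|_2\le C$ by the energy estimate. The matrix
$H=\nabla(D+t)^{-1}\nabla^*$ has norm at most $C$. The resolvent identity
gives $\operatorname{osc}_e\zeta_b\le C|H(b,e)||\zeta_e|$. Choose $b$ to
maximize $\|\zeta_b\|_{2m}$. Jensen's inequality and stationarity give
$\E(\sum_e\operatorname{osc}_e^2\zeta_b)^m\le C_m\E|\zeta_b|^{2m}$. Apply
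Jensen's inequality again, and then (P5), with $U=|\zeta_b|^m$:
\begin{equation}
2\ln\frac{\|\zeta_b\|_{2m}}{\|\zeta_b\|_2}
\le\frac{\E[U^2\ln(U^2/\E U^2)]}{\E U^2}\le C_m .
\end{equation}
The bound is uniform in $t$ and passes to the limit.

Call a stationary random matrix $K$, indexed by sites or bonds,
\emph{quasi-local} if every $\|K(x,y)\|_m$ is bounded and decays faster
than any power of $|x-y|$. Products and adjoints of quasi-local matrices
are quasi-local. By the Cauchy--Schwarz inequality,
\begin{equation}
K=\varrho K',\qquad\|K'\|\le1,\qquad
\varrho(x)^2=\sum_{y,x'}|K(x,y)||K(x',y)|,
\label{schur}
\end{equation}
and the stationary weight $\varrho$ has all moments.

Let $\pi(x)$ be the point of $\C$ nearest to $x$, and let
$E_\pi u=u\circ\pi$. For each pair of neighbors, join their images under
$\pi$ by a shortest nearest-neighbor path in $\C$. Break all ties by a
fixed translation-invariant order. Summing along these paths gives
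\begin{equation}
\partial E_\pi u=K_\pi\,\ta^{1/2}\nabla u .
\label{path}
\end{equation}
By (P2), $E_\pi$ and $K_\pi$ are quasi-local. Hence
$\Phi=(\mu,q,\partial\phi)$ has all moments. Since $\phi_t$ is stationary
and $\nabla^*q=0$, (P1) gives $\E\partial\phi=0$ and $\E j=\sigma I$.

\head{Changing one spring}

Call $e$ \emph{internal} if $\C^e=\C$ and both ends of $e$ lie in $\C$.
Put $d_e=(a'_e-a_e)\nabla_e\chi^e$ in that case, and $d_e=0$ otherwise.
As $t\downarrow0$, $\ta^{1/2}\nabla(D+t)^{-1}\nabla^*\ta^{1/2}$ converges
strongly to an orthogonal projection $P$. For internal $e$, the resolvent
identity for $\phi_t$ and Eq.~\eqref{path} give in the limit
\begin{equation}
\ta^{1/2}\nabla\delta_e\phi=-PK_\pi^*\Gamma^*1_e\,d_e,\qquad
\delta_eq=\ta\nabla\delta_e\phi+1_ed_e .
\label{resp}
\end{equation}
In particular, if $R_e$ is the effective resistance between the ends of
$e$,
\begin{equation}
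\nabla_e\chi=[1+(a'_e-a_e)R_e]\,\nabla_e\chi^e .
\label{rank}
\end{equation}
The bracket is nonnegative because $a_eR_e\le1$. Exchanging $a_e$ and
$a'_e$ shows that the two gradients either both vanish or are positive
multiples of each other.

If $e$ is not internal, then either nothing changes on $\C$, or a finite
dangling piece is attached or detached. On such a piece $\chi$ is
constant. By the uniqueness in (P3), $\delta_eq=0$, and we may take
$\delta_e\phi=0$ on $\C\cap\C^e$. By (P2), the matrices $\delta_e\phi(x)$
and $\delta_e\mu(x)$, restricted to these $e$, are quasi-local.

In all cases, therefore, the matrix $\delta_e\Phi(x)$ has the form
$T=K_0+K_1PK_2$ with quasi-local $K_i$. So does its adjoint. Every such $T$
has two properties:
\begin{equation}
\|T1_e\|_{\ell^2}\text{ has all moments};\qquad
f\prec\varpi\ \Longrightarrow\ \|Tf\|_{\ell^2}\prec L .
\label{weighted}
\end{equation}
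Here $f$ may be random. Both are clear for $K_0$. For the other term,
Eq.~\eqref{schur} applied to $K_1^*$ lets us replace $K_1$ by a weight
$\varrho$. Let $Y_\nu(b)=\|\varrho^\nu P1_b\|_{\ell^2}$. The rows and
columns of $P$ have norm at most one, so Jensen's inequality and
stationarity give
\[
\E Y_\nu(b)^{2m}\le\E\sum_{b'}P(b',b)^2\varrho(b')^{2\nu m}
\le C\max_{b'}\E\varrho(b')^{2\nu m}.
\]
This proves the first property. For the second, $f'=K_2f\prec\varpi$, and
H\"older's inequality gives
\[
\|\varrho Pf'\|_{\ell^2}\le\|f'\|_{\ell^2}^{1-1/\nu}
\Big(\sum_b|f'(b)|Y_\nu(b)\Big)^{1/\nu}\prec L^{1+1/\nu},
\]
where $\nu$ is arbitrarily large.

Now let $U(x)$ be a component of $\Phi(x)$, or a product
$\Phi_1(x+y)\Phi_2(x)$ of two components with $|y|\le CL$. For
deterministic $|g|\le C\varpi$,
\begin{equation}
\sum_xg\,(U-\E U)\prec L .
\label{clt}
\end{equation}
Indeed, apply (P4). The terms linear in $\delta_e\Phi$ are bounded by
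Eq.~\eqref{weighted}. With $t_e=\|\delta_e\Phi_1\|_{\ell^2}$, the
quadratic term satisfies
\[
\sum_e\Big|\sum_xg(x)\,\delta_e\Phi_1(x+y)\,\delta_e\Phi_2(x)\Big|^2
\le\sum_xg(x)^2\sum_et_e^2|\delta_e\Phi_2(x)|^2\prec L^2,
\]
by the first property in Eq.~\eqref{weighted}, with $t_e$ absorbed into
the $K_i$.

\head{Stress and mass as white noise}

Since $\partial^*j=0$, each column of $j-\sigma I$ equals
$\operatorname{curl}\psi=(\partial_2^*\psi,-\partial_1^*\psi)$ for some
stream function $\psi$. Put $\psi^R=\psi-A_R\psi$. The kernel of
$A_r-A_{2r}$ is the divergence of a field of size $O(1/r)$ supported in a
square of radius $O(r)$. Summing Eq.~\eqref{clt} over dyadic $r$ gives,
for $R\le L^4$,
\begin{equation}
\begin{gathered}
\phi^R,\ \psi^R\prec1,\qquad A_R\partial\phi,\ A_R(j-\sigma I)\prec1/R,\\
\mu-\theta=\partial^*O_\prec(1)+O_\prec(1/R).
\end{gathered}
\label{growth}
\end{equation}
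The same representation shows that $\phi^R$ is a linear combination of
translates of $\partial\phi$, with range $O(R)$ and total weight $O(R)$.

For any function $g$, write
$j_{\cdot i}=\sigma e_i+A_L(j_{\cdot i}-\sigma e_i)+\operatorname{curl}\psi_i^L$
and use $\partial^*\operatorname{curl}(g\psi_i^L)=0$. This gives the usual
two-scale identity
\begin{equation}
\nabla^*(\bar g\,q_i)=\partial^*(\sigma g\,e_i+f),\qquad
|f|\le C(|q|+|\psi^L|)|\partial g|+|g|\,|A_L(j-\sigma I)|,
\label{ts}
\end{equation}
where the factors on the right are maximized over a bounded neighborhood.
For a test function, $f\prec\varpi/L$.

Let $g$ be a test function and $e$ an internal bond. By
Eq.~\eqref{growth},
$\Gamma(ge_i)+\nabla(g\phi_i^L)=\bar g\nabla\chi_i+f'$ with
$f'\prec\varpi/L$. Using $\nabla^*\delta_eq=0$, and then
Eqs.~\eqref{resp} and \eqref{ts}, we obtain
\begin{align}
\delta_e\sum g\,\Xi_{i\alpha}
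&=\sum(\bar g\nabla\chi_i+f')\,\delta_eq_\alpha
-\sigma\sum g\,\partial_i\delta_e\phi_\alpha\nonumber\\
&=\bar g_e\,\nabla_e\chi_i\,d_{e,\alpha}+\sum f'\,\delta_eq_\alpha
+\sum f\cdot\partial\delta_e\phi_\alpha .
\end{align}
By Eq.~\eqref{weighted}, the last two sums have $\ell^2$ norm $\prec1$ as
functions of $e$. For other $e$ the change is
$-\sigma\sum(\partial_i^*g)\delta_e\phi_\alpha\prec\varpi(e)/L$. Likewise,
replacing $g$ in $\sum g\,\delta_e\mu$ by its value at the initial point
$x_e$ of $e$ costs $O_\prec(\varpi(e)/L)$. Thus, for $Y=(\Xi,\mu-\theta)$,
\begin{equation}
\sum_e\Big|\delta_e\sum gY-g(x_e)y_e\Big|^2\prec1,\qquad
y_e=\Big(\nabla_e\chi\otimes d_e,\ \sum_x\delta_e\mu(x)\Big).
\label{local}
\end{equation}

Order the bonds lexicographically, and let $\mathcal F_e$ be generated by
the $a_b$ with $b\le e$. A centered square-integrable $U$ is the
orthogonal sum $-\sum_e\E[\delta_eU|\mathcal F_e]$. By Eq.~\eqref{rank},
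$y_e$ changes sign when $a_e$ and $a'_e$ are exchanged. Hence the
$W_e=-\E[y_e|\mathcal F_e]$ are martingale differences, and
$W(x)=\sum_{x_e=x}W_e$ is a stationary field that is uncorrelated between
different sites. Equation~\eqref{local} and (P4) now give
\begin{equation}
\Big\|\sum g\,(Y-W)\Big\|_2\le C_\eta L^\eta,\qquad
\Big\|\sum g\,Y\Big\|_m\le C_mL .
\label{white}
\end{equation}
The limits $Q$ therefore exist. They are the variances of the
corresponding components of $W(0)$.

\head{Positivity of $\gamma$}

We have $\sum Q(\Xi_{i\alpha})\ge Q(\operatorname{tr}\Xi)/2$. By the
exchange symmetry, the covariance of $a_e$ with the trace of the $\Xi$
part of $W_e$ is
\[
I_e=\tfrac12\,\E\big[(a'_e-a_e)^2\,\nabla_e\chi\cdot\nabla_e\chi^e;\ e\text{ internal}\big].
\]
The Cauchy--Schwarz inequality gives
\begin{equation}
\gamma\ge\frac1{8\sigma^2}\sum_{e}\frac{I_e^2}{\operatorname{Var}a_e},
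\label{pos}
\end{equation}
where the sum is over the random bonds with $x_e=0$. By Eq.~\eqref{rank},
the integrand of $I_e$ is nonnegative. It is positive when $a'_e\ne a_e$
and $\nabla_e\chi\ne0$. In class I every bond is internal, and
$\E\nabla_e\chi=v\ne0$. In class II, $\sigma>0$ implies that $q_e\neq0$
with positive probability, and such a bond is internal for every $a'_e$.
Hence $I_e>0$ for every random bond.

For a unit spring present with probability $p$, let $\chi^+$ and $\chi^-$
refer to $e$ present and absent. Then $I_e=p(1-p)I'$, where
$I'=\E[\nabla_e\chi^+\cdot\nabla_e\chi^-;\,e\text{ internal}]$. Both models
have two random bond types, so $\gamma\ge p(1-p)I'^2/4\sigma^2$. Also
$\nabla_e\chi^-=(1+R_e^-)\nabla_e\chi^+$.

For removal, $R_e^-\ge1$ by comparison with the full lattice minus $e$.
Therefore $I'\ge2\E|q_e|^2/p=2\sigma/p$. For addition, two disjoint paths
of length two give $R_e^-\le1$. Therefore
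$I'\ge\frac12\E|\nabla_e\chi^-|^2\ge\frac12\E|\nabla_e\chi|^2\ge1$, while
the affine trial field gives $\sigma\le1+2p$. This proves
Eq.~\eqref{lower}.

\head{Fluctuations of the energy density}

Fix a unit vector $n$ and put $V=n\cdot Mn-c^2\mu$. Write $q_n=q\cdot n$
and $\phi_n=\phi\cdot n$. Split $\chi=x+A_R\phi+\phi^R$ with $R=L^{1/2}$.
For a test function $g$, the relation $\sum q_n\nabla(g\phi_n^R)=0$ gives
\[
\sum g\,n\cdot Mn=\sum\bar g\,q_n\nabla(n\cdot x)
+\sum\bar g\,q_n\nabla A_R\phi_n-\sum\overline{\phi_n^R}\,q_n\nabla g .
\]
Differences of translates of $g$ have size $O(\varpi/L)$ and sum to zero.
By Eq.~\eqref{clt}, the first sum on the right is thus
$\sum g\,n\cdot jn+O_\prec(1)$, and the third is $O_\prec(R)$. By
Eqs.~\eqref{growth} and \eqref{ts}, the second is
$\sigma\sum g\,n\cdot\partial A_R\phi_n+O_\prec(L/R)$. Removing $A_R$ from
it costs $O_\prec(R)$. Hence
\begin{equation}
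\sum gV=\sum g\,\big[n\cdot\Xi n+2\sigma\,n\cdot\partial\phi_n-c^2(\mu-\theta)\big]
+O_\prec(L^{1/2}).
\label{energy}
\end{equation}
Since $\partial^*\Xi=-\sigma\partial^*\partial\phi$, we have
$\sigma\partial\phi=-\mathcal P\Xi$ at nonzero wave vectors, where
$\mathcal P=\partial(\partial^*\partial)^{-1}\partial^*$.

Use a smooth dyadic partition of the Brillouin zone to write a centered
stationary field as $U=\sum_{l\ge0}U_l$, where $U_l$ contains the wave
vectors $|\xi|\asymp2^{-l}$. The sum converges in mean square by
ergodicity. Put $U_{>l}=\sum_{l'>l}U_{l'}$. The kernel that produces $U_l$
is $4^{-l}$ times a test function at scale $2^l$, with or without a factor
$\mathcal P$. Equations~\eqref{white} and \eqref{energy} give
\begin{gather}
\|U_l\|_m+\|U_{>l}\|_m\le C_m2^{-l}\qquad
(U=\partial\phi,\ \mu-\theta,\ V,\ M-\sigma I),\label{lp}\\
\big\|V_l-[\,n\cdot(1-2\mathcal P)W^\Xi n-c^2W^\mu\,]_l\big\|_2\le C2^{-5l/4}.
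\label{lp2}
\end{gather}

Choose $l_0$ with $2^{l_0}\asymp1/\ep$, and define
\[
H_l=(\sigma\partial^*\partial)^{-1}V_l,\qquad H=\sum_{l\le l_0}H_l .
\]
Then $\|\partial^iH_l\|_m\le C2^{(1-i)l}$ for $i=0,1,2$. By
Eq.~\eqref{lp2}, replacing $V$ by its white-noise approximation changes
$\|\partial H\|_2$ by $O(1)$.

Up to $O(|\xi|)$, the symbol of $1-2\mathcal P$ is the reflection that
reverses $\xi$. As $\xi$ turns, the reflected vector $n$ covers the unit
circle uniformly. The cross term between $W^\Xi$ and $W^\mu$ therefore
averages to zero. The angular mean of the spectral density at small $\xi$
is
\[
\sigma^2\gamma_n:=\tfrac12\sum_iQ\big((\Xi n)_i\big)+c^4Q(\mu).
\]
The average of $\gamma_n$ over $n$ is $\gamma$. Integrating against
$d^2\xi/(2\pi\sigma|\xi|)^2$ over $\ep\lesssim|\xi|\lesssim1$ gives
$\|\partial H\|_2^2=\gamma_n\ell/2\pi+O(\sqrt\ell)$.

Now expand $\E[\partial H\cdot(M-\sigma I)\partial H]$ as
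\[
\sum_{l\le l_0}\E\Big[\partial H_l\cdot(M-\sigma I)
\Big(\partial H_l+2\sum_{l<l'\le l_0}\partial H_{l'}\Big)\Big].
\]
Only the wave vectors $O(2^{-l})$ of $M-\sigma I$ contribute to the $l$th
term. The last factor has $L^2$ norm $O(\sqrt\ell)$, since nonadjacent
dyadic pieces are orthogonal. By Eq.~\eqref{lp} the $l$th term is
$O(2^{-l}\sqrt\ell)$. Consequently
\begin{equation}
\E[\partial H\cdot M\partial H]=\frac{\sigma\gamma_n\ell}{2\pi}+O(\sqrt\ell).
\label{log}
\end{equation}

\head{A single wave: proof of Eq.~\eqref{one}}

In this part, $O(\cdot)$ for a stationary field refers to every norm
$\|\cdot\|_m$. We have
\[
D_kw(x)=\sum_y\ta_{xy}\big[w(x)-e^{i\alpha_{xy}}w(y)\big],\qquad
\alpha_{xy}=k\cdot[\chi(y)-\chi(x)]+O(\ep^4),
\]
where the error follows from Eq.~\eqref{growth}. Let
$\|w\|_\pm^2=\langle w,(D_k+s)^{\pm1}w\rangle$. H\"older's inequality gives
$\|\ta^{1/2}\nabla u\|_{3/2}\le C\|u\|_+$. By Eq.~\eqref{path} it follows
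that $\|\partial E_\pi u\|_{4/3}+\ep\|E_\pi u\|_{4/3}\le C\|u\|_+$. By
duality, a field $U$ supported on $\C$ satisfies
\begin{equation}
U=\partial^*Z+Z'\quad\Longrightarrow\quad
\|U\|_-\le C\big(\|Z\|_4+\ep^{-1}\|Z'\|_4\big).
\label{dual}
\end{equation}
This includes bond divergences, since $\nabla^*=\partial^*\Gamma^*$.

Expand the exponential in $D_k1$. The linear term in $\chi$ vanishes
because $D\chi=0$. The cubic term is odd under $x\leftrightarrow y$, so it
is a divergence. Thus $D_k1=k\cdot Mk+\nabla^*O(\ep^3)+O(\ep^4)$, and
\begin{equation}
\lambda_k=c^2|k|^2+O(\ep^4),\qquad \big\|r_k-|k|^2V\big\|_-=O(\ep^3).
\label{rk}
\end{equation}

We solve $(D_k+s)w=V$ approximately. Take $w=\mu\sum_{l\le l_0}w_l$, with
$w_l=H_l+\phi^{2^l}\cdot\partial H_l$. Then $w=O(1/\ep)$. By
Eq.~\eqref{growth},
\begin{equation}
\nabla_bw_l=\nabla_b\chi\cdot\partial H_l(x)+O(2^{-l/2})
\label{gradw}
\end{equation}
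for either end $x$ of $b$. Write
\[
(D_k+s)w=Dw+(D_k1+s)\,w+\sum_y\ta_{xy}(1-e^{i\alpha_{xy}})[w(y)-w(x)].
\]

For the first term, Eq.~\eqref{ts} with $g=\partial_iH_l$ and $L=2^l$
gives $\nabla^*\ta\nabla w_l=V_l+\partial^*O(2^{-l/2})$. Since
$V_{>l_0}=O(\ep)$, we get $Dw=V+\partial^*O(1)+O(\ep)$. The second term is
$O(\ep)$. By Eq.~\eqref{gradw}, the third is
$-2ik\cdot M\partial H+O(\ep)$.

Equation~\eqref{lp} gives $M=\sigma I+\partial^*O(l+1)+O(2^{-l})$ for each
$l$. The product rule then gives
$M\partial H_l=\partial^*O(2^l)+O(2^{-l/2})$. Summing over $l\le l_0$
shows that the third term is also $\partial^*O(1)+O(\ep)$.

By Eq.~\eqref{dual}, $\|(D_k+s)^{-1}V-w\|_+=O(1)$. It follows that
$\|(D_k+s)^{-1}V\|=O(1/\ep)$. Using Eq.~\eqref{gradw} again,
\[
\|V\|_-=\|w\|_++O(1)
=\big(\theta^{-1}\E[\partial H\cdot M\partial H]\big)^{1/2}+O(1).
\]
Together with Eqs.~\eqref{log} and \eqref{rk}, these bounds prove
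Eq.~\eqref{one}.

\head{Orthogonality: proof of Eq.~\eqref{two}}

Regard $k$ as a Fourier multiplier. Since $|\hat\phi|\le\ep^{-1/10}$, the
exponential series gives, in operator norm,
\begin{equation}
J=\theta^{-1/2}\mu\,(1+i\hat\phi\cdot k)\,\Pi+O(\ep^{9/5})
=\theta^{-1/2}\mu\Pi+o(1).
\label{Jexp}
\end{equation}
Hence $G=\theta^{-1}\Pi Z\Pi+\Pi\,O(\ep^{9/5})\,\Pi$. Here $Z$ is the field
$\mu-\theta-\operatorname{div}(\mu\hat\phi)$, smoothly cut off above
$|\xi|=2\Lambda\ep$, and $\operatorname{div}$ has symbol $i\xi$. Since
$\|Z\Pi\|_\tau=\|Z\|_2\|\Pi\|_\tau$ and $\|\Pi\|_\tau=O(\ep)$, it suffices
to show $\|Z\|_2=O(\ep)$.

For $\mu-\theta$ this is Eq.~\eqref{lp}. In the other term, replacing
$\hat\phi$ by $\phi^{\ep^{-4}}$ costs less than any power of $\ep$. Put
$L=1/\ep$, $R=L^{1/2}$ and $\zeta=(A_R-A_{\ep^{-4}})\phi$. Then
$\zeta\prec1$, $\partial\zeta\prec1/R$, and
\[
\mu\phi^{\ep^{-4}}=\mu\phi^R+(\mu-\theta)\zeta+\theta\zeta .
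\]
The cut-off divergence has kernel $\ep^3g$, where $g$ is a test function
of sum zero. By Eq.~\eqref{clt}, the first term contributes
$O_\prec(\ep^3RL)=O_\prec(\ep^{3/2})$. By Eq.~\eqref{growth}, the second
term equals $\partial^*O_\prec(1)+O_\prec(1/R)$, so it also contributes
$O_\prec(\ep^{3/2})$. The contribution of the third is a bounded
multiplier applied to the part of $\partial\phi$ with $|\xi|=O(\ep)$. It
is $O(\ep)$ by Eq.~\eqref{lp}.

\head{Completeness: proof of Eq.~\eqref{three}}

Call an operator \emph{negligible} if its norm $\|\cdot\|_\tau$ is smaller
than any power of $\ep$. Let $K$ be $E_\pi$ or $K_\pi$, and let
$R=\ep^{-1/2}$. We claim that, up to negligible operators,
\begin{equation}
\|K\|\le\ep^{-1/4},\qquad\|A_RK\|\le C .
\label{Kbd}
\end{equation}
The entries of $K$ are bounded, so the first bound follows by dropping
those with $|x-y|>\ep^{-1/10}$.

For the second, Eq.~\eqref{schur} gives
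$|A_RKu|^2\le(A_R\varrho^2)\,A_R|K'u|^2$. Resampling $e$ changes a row of
$K$ only if it changes one of the relevant points $\pi(x)$, or if $e$ lies
on the chosen path in one of the two configurations. By (P2), the matrix
$\delta_e\varrho^2(x)$ is therefore quasi-local, and (P4) gives
$A_R\varrho^2-\E\varrho^2\prec1/R$. The rows of $A_RK$ where
$A_R\varrho^2>\E\varrho^2+1$ thus form a negligible operator. The
remaining rows form a bounded one. This proves Eq.~\eqref{Kbd}.

Let $\Upsilon=(1-\Pi)(\partial^*\partial)^{-1}\partial^*$. By
Eq.~\eqref{path},
\begin{equation}
X=\mu E_\pi X=\mu\,\Pi E_\pi X+\mu\,\Upsilon K_\pi\,\ta^{1/2}\nabla X .
\end{equation}
The spectral theorem gives $\|\ta^{1/2}\nabla X\|\le\ep$. The Fourier
symbols give
\[
\|\Upsilon\|\le\frac{C}{\Lambda\ep},\qquad\|\Upsilon(1-A_R)\|\le CR,\qquad
\|\Pi(1-A_R)\|\le C\Lambda\ep R .
\]
Insert $1=A_R+(1-A_R)$ to the left of $E_\pi$ and $K_\pi$, and use
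Eq.~\eqref{Kbd}. Up to negligible operators, $\Pi E_\pi X$ has norm
$O(1)$, and the second term has norm at most $C/\Lambda+C\ep^{1/4}$.
Finally, $\mu\Pi=\theta^{1/2}J+o(1)$ by Eq.~\eqref{Jexp}. This proves
Eq.~\eqref{three} and completes the proof of the theorem.

\end{document}
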